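# A short proof of well-posedness for the Cauchy-kernel transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of existence and uniqueness of bounded solutions to the planar transport equation whose velocity is the Cauchy transform of the unknown. Two flows $X,Y$ are compared through the logarithmic distortion of $Y\circ X^{-1}$. This quantity is bounded, and the unbounded parts of both velocity gradients cancel in its evolution equation, so Yudovich's argument applies to it directly. No theorem on quasiconformal maps or on rough linear transport equations is used, and the datum need not have compact support.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, fix $\theta\in[0,2\pi]$, and consider
$$
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\frac{e^{i\theta}}{2\pi z}*\omega,\qquad \omega(0)=\omega_0. \tag{1}
$$
A *weak solution* is a function $\omega\in L^\infty([0,T];L^1\cap L^\infty)$ such that
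$$
\int_0^T\!\!\int\omega\,\bigl(\partial_t\varphi+\operatorname{div}(\varphi v)\bigr)\,dx\,dt+\int\omega_0\,\varphi(0)\,dx=0 \tag{2}
$$
for all $\varphi\in C_c^\infty([0,T)\times\mathbb C)$. In contrast to the Euler equation, $\operatorname{div}v$ need not vanish or even be bounded.

**Theorem.** *For every real-valued $\omega_0\in L^1\cap L^\infty$ and every $T>0$, problem (1) has exactly one weak solution.*

**Previous results.** Patches with $C^{1,\alpha}$ boundary were treated by Cantero, Mateu, Orobitg and Verdera [2]. For bounded, compactly supported data, Clop and Sengupta [5] proved existence. Cantero, Clop, Faraco, Horas, Mateu, Orobitg and Sengupta then proved uniqueness, which gives the Theorem for such data [1, Theorem 1]. Theirs is the only earlier uniqueness proof that I know of.

The proof in [1] estimates $\|\bar\partial X-\bar\partial Y\|_2$, where $X,Y$ are the flows of the two velocities $v,w$. The integrand need not be bounded, and neither need the coefficient $\partial w\circ Y$ in its evolution equation. To control them, [1] inverts the Beltrami operator on $L^p$ for some $p>2$ and uses a reverse Hölder inequality for quasiconformal Jacobians. It also uses Reimann's theorem [9], conformality of the flow off the support of the datum, and the linear transport theory of [3, 4]. The existence proof in [5] uses the global theory of smooth solutions, quasisymmetry and area distortion estimates.

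**What is new.** We use instead the energy
$$
\int\log\frac{|\partial F|^2}{\det DF}\,dx,\qquad F=Y\circ X^{-1}.
$$
Its density is bounded and satisfies the exact identity (9) below, in which neither $\partial v$ nor $\partial w$ appears. As a result, none of the tools just listed is needed. All computations are made with smooth flows, on the whole time interval at once. The deepest input is the Calderón–Zygmund inequality, as in Yudovich's theorem for the Euler equation.

The proof also removes the assumption of compact support. As a by-product, it gives a stronger form of the stability estimate of [1] (Section 6).

**Credit.** The idea of comparing first derivatives of the flows in $L^2$, using the isometry (5), comes from [1]. The evolution of the dilatation of a single flow is classical; see [9, 5]. Inequality (10) is the standard $L^2$ estimate for the Beltrami equation. Lemma 1 is Osgood's lemma. Lemma 2 is Yudovich's argument [10]; compare [6, 3] for unbounded divergence. Lemma 4 uses the commutator argument of DiPerna and Lions [7], and Section 5 uses Tonelli's delay method. Each of these steps is proved below.

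## 2. Conventions and standard estimates

Put $a=\frac12e^{i\theta}\omega$ and $\mathcal Ca=\frac1{\pi z}*a$. Then (1) becomes
$$
\partial_ta+v\cdot\nabla a=0,\qquad v=\mathcal Ca,
$$
and we allow $a$ to be complex-valued. As usual, (2) lets us modify a weak solution on a null set of times so that it is weakly continuous in $L^2$ with $a(0)=a_0$. We always do so.

A *density* is a measurable function $a(t,x)$ with $\|a(t)\|_1+\|a(t)\|_\infty\le M$ on $[0,T]$. Constants $c$ are absolute, and constants $C$ depend only on $M$ and $T$. We write
$$
\ell(r)=r\log(e^2+1/r),\qquad \Phi_t(\delta)=C\,\delta^{\exp(-Ct)}.
$$
The function $\ell$ is increasing, with $\ell(0)=0$ and $r\le\ell(r)\le 2r+1$. Throughout, $0\le\delta\le C$, and the constant in $\Phi_t$ may change at each occurrence. Thus $\Phi_t(\Phi_t(\delta))$ and $\Phi_t(C\delta^2)^{1/2}$ are again bounded by $\Phi_t(\delta)$. For the Theorem, all that matters is that $\Phi_t(\delta)\to0$ as $\delta\to0$.

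**The Cauchy transform.** Let $\partial,\bar\partial$ be the Wirtinger derivatives and let $v=\mathcal Ca$. Then $\bar\partial v=a$ and $\operatorname{div}v=2\operatorname{Re}\partial v$. Since $1/z\in L^{3/2}+L^3$, the field $v$ is continuous in $x$, vanishes at infinity, and satisfies
$$
\|v\|_\infty\le c\,(\|a\|_{3/2}+\|a\|_3). \tag{3}
$$
We use the classical Calderón–Zygmund and log-Lipschitz estimates
$$
\|Dv\|_p\le c\,p\,\|a\|_p\quad(2\le p<\infty),\qquad |v(x)-v(y)|\le C\,\ell(|x-y|). \tag{4}
$$
See [8, Chapter 8]; the Cauchy kernel is a constant multiple of the conjugate of the Biot–Savart kernel. Finally, the symbols of $\partial$ and $\bar\partial$ have equal modulus, so Plancherel's theorem gives
$$
\|\partial u\|_2=\|\bar\partial u\|_2\qquad\text{whenever }Du\in L^2. \tag{5}
$$

**Smooth densities.** Call a density *smooth* if each spatial derivative of $v=\mathcal Ca$ is bounded on $[0,T]\times\mathbb C$. Its flow $X_t$ then consists of smooth bi-Lipschitz diffeomorphisms. A dot denotes the material derivative $\partial_t+v\cdot\nabla$ along this flow. Time derivatives are understood almost everywhere.

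Let $\rho_n$ be a standard mollifier supported in $\{|x|\le1/n\}$. If $a$ is any density, then $\rho_n*a$ is a smooth density with the same $M$.

**Lemma 1.** *If $E\ge0$ is bounded and $E(s)\le\delta+C\int_0^s\ell(E)$ on $[0,t]$, then $E\le\Phi_t(\delta)$ on $[0,t]$.*

*Proof.* We may assume $\delta>0$. Let $Z(s)$ be the right side of the hypothesis. Then $0\le Z'\le C\ell(Z)\le C(2Z+1)$, so $Z\le C$. The function $L=\log(e^2+1/Z)$ satisfies $L'\ge-Z'/Z\ge-CL$. Hence $L(t)\ge e^{-Ct}\log(1/\delta)$, which says that $Z(t)\le(1+e^2Z(t))\,\delta^{\exp(-Ct)}$. ∎

**Lemma 2.** *Let $X$ be the flow of a smooth density. Let $f\in L^\infty([0,t];L^1)$ be absolutely continuous along trajectories, with $0\le f\le C$. If*
$$
\|f(0)\|_1+\int_0^s\|\dot f\|_1\le\delta+C\int_0^s\|f\|_1\qquad(0\le s\le t),
$$
*then $\|f(s)\|_1\le\Phi_t(\delta)$ for $0\le s\le t$.*

*Proof.* Put $E(s)=\|f(s)\|_1=\int (f\circ X)\det DX$. Liouville's formula for $\det DX$ gives
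$$
E(s)=E(0)+\int_0^s\!\!\int\bigl(\dot f+f\operatorname{div}v\bigr). \tag{6}
$$
By Hölder's inequality, (4) and $f\le C$, we have $\int f\,|\operatorname{div}v|\le Cp\,E^{1-1/p}$ for all $p\ge2$. When $E>0$, take $p=\log(e^2+1/E)$. Then $E^{-1/p}\le e$, so this integral is at most $C\ell(E)$. Apply Lemma 1. ∎

In particular, if $\|\phi\|_2+\|\phi\|_\infty\le C$, then
$$
\|\phi\circ X_s^{\pm1}\|_2\le\Phi_t(\|\phi\|_2)\qquad(0\le s\le t). \tag{7}
$$
For the minus sign, take $f(s)=|\phi\circ X_s^{-1}|^2$, so that $\dot f=0$. For the plus sign, reverse time.

## 3. The key estimate

**Proposition 3.** *Let $a,b$ be smooth densities with velocities $v,w$ and flows $X,Y$. Put $F_s=Y_s\circ X_s^{-1}$. If $\|b(s)\circ F_s-a(s)\|_2\le\delta$ for $0\le s\le t$, then*
$$
\|DF_t-I\|_2\le\Phi_t(\delta).
$$

*Proof.* Dots refer to the flow $X$. Differentiating $DF\circ X=DY\,(DX)^{-1}$ in time gives
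$$
(DF)^{\displaystyle\cdot}=(Dw\circ F)\,DF-DF\,Dv. \tag{8}
$$
Set
$$
P=\partial F,\qquad Q=\bar\partial F,\qquad J=\det DF=|P|^2-|Q|^2>0,\qquad \mu=Q/P,
$$
and define
$$
f=\log\frac{|P|^2}{J}=-\log(1-|\mu|^2),\qquad\text{so that}\qquad |\mu|^2\le f\le\frac{|Q|^2}{J}.
$$
The flows are bi-Lipschitz and $Dv,Dw\in L^\infty_tL^2_x$. Integrating (8) along trajectories therefore shows that $DF-I\in L^\infty_tL^2_x$, and hence $f\in L^\infty_tL^1_x$. Only the finiteness of these two norms is used.

The complex-linear part of (8) and Liouville's formula read
$$
\frac{\dot P}{P}=(\partial w\circ F-\partial v)+(b\circ F)\frac{\bar Q}{P}-\bar a\,\mu,
\qquad
\frac{\dot J}{J}=2\operatorname{Re}(\partial w\circ F-\partial v).
$$
In $\dot f=2\operatorname{Re}(\dot P/P)-\dot J/J$ the terms containing $\partial v$ and $\partial w$ cancel, leaving
$$
\boxed{\ \dot f=2\operatorname{Re}\Bigl[\bar\mu\Bigl((b\circ F)\frac{\bar P}{P}-a\Bigr)\Bigr].\ } \tag{9}
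$$

Thus $|\dot f|\le4M$. Since $f(0)=0$, we get $f\le4MT$, that is,
$$
|\mu|\le k:=(1-e^{-4MT})^{1/2}<1.
$$
Apply (5) to $F-\mathrm{id}$ and write $Q=\mu+\mu(P-1)$. This gives $\|P-1\|_2=\|Q\|_2\le\|\mu\|_2+k\|P-1\|_2$, so
$$
\|P-1\|_2=\|Q\|_2\le\frac{\|\mu\|_2}{1-k}\le C\|f\|_1^{1/2}. \tag{10}
$$

Next, $|\bar P/P-1|=2|\sin\arg P|\le2|P-1|$, because $|\sin\arg P|$ is the distance from $1$ to the line $\mathbb RP$. So (9) implies
$$
|\dot f|\le2|\mu|\,|b\circ F-a|+4M\,|\mu|\,|P-1|.
$$
By Cauchy–Schwarz and (10), $\|\dot f\|_1\le\delta^2+C\|f\|_1$. Lemma 2 gives $\|f(t)\|_1\le\Phi_t(T\delta^2)$, and (10) finishes the proof. ∎

## 4. Uniqueness

To apply Proposition 3, we check that a mollified weak solution is almost transported by its own flow.

**Lemma 4.** *Let $a$ be a weak solution with datum $a_0$. Let $X^n$ be the flow of the smooth density $a_n=\rho_n*a$. Then*
$$
\sup_{0\le s\le T}\|a_n(s)-a_0\circ(X^n_s)^{-1}\|_2\to0.
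$$

*Proof.* The velocity of $a_n$ is $v_n=\rho_n*v$. Testing (2) with $\rho_n(x-\cdot)$ times a function of time shows that $a_n$ is Lipschitz, and that $r_n:=\partial_ta_n+v_n\cdot\nabla a_n$ is given by
$$
r_n(x)=\int a(y)\,\operatorname{div}_y\bigl[(v(y)-v_n(x))\,\rho_n(x-y)\bigr]\,dy.
$$
The divergence has integral zero, so we may replace $a(y)$ by $a(y)-a(x)$. With $y=x-h$,
$$
r_n(x)=\int\bigl(a(x-h)-a(x)\bigr)\Bigl[\rho_n(h)\operatorname{div}v(x-h)-\nabla\rho_n(h)\cdot\bigl(v(x-h)-v_n(x)\bigr)\Bigr]dh.
$$
We have $\|\nabla\rho_n\|_1\le cn$, and $\|v(\cdot-h)-v_n\|_2\le\frac2n\|Dv\|_2$ for $|h|\le1/n$. Cauchy–Schwarz in $x$ therefore gives
$$
\|r_n(s)\|_1\le C\sup_{|h|\le1/n}\|a(s,\cdot-h)-a(s)\|_2.
$$
The right side is bounded and tends to $0$ for each $s$, so $\int_0^T\|r_n\|_1\to0$.

Now apply Lemma 2, along $X^n$, to $f=|a_n-a_0\circ(X^n)^{-1}|^2$. Here $|\dot f|\le4M|r_n|$ and $\|f(0)\|_1=\|\rho_n*a_0-a_0\|_2^2\to0$. ∎

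**Proof of uniqueness.** Let $a,b$ be weak solutions with data $a_0,b_0$ and velocities $v,w$, and choose $M$ to bound both. Let $a_n,b_n$ be their mollifications, with flows $X^n,Y^n$, and put $F^n=Y^n\circ(X^n)^{-1}$. Then
$$
b_n\circ F^n-a_n=\bigl[b_n-b_0\circ(Y^n)^{-1}\bigr]\circ F^n+(b_0-a_0)\circ(X^n)^{-1}+\bigl[a_0\circ(X^n)^{-1}-a_n\bigr].
$$
Fix $t\in[0,T]$. Lemma 4 and (7) give the first of the following bounds, and Proposition 3 then gives the second:
$$
\begin{aligned}
\sup_{s\le t}\|b_n(s)\circ F^n_s-a_n(s)\|_2&\le\Phi_t(\|a_0-b_0\|_2)+o(1),\\
\|DF^n_t-I\|_2&\le\Phi_t(\|a_0-b_0\|_2)+o(1).
\end{aligned} \tag{11}
$$

Suppose now that $a_0=b_0$, and put $u_n=F^n_t-\mathrm{id}$. Then $Du_n\to0$ in $L^2$. With $z=(X^n_t)^{-1}(x)$ we have $u_n(x)=Y^n_t(z)-X^n_t(z)$. Both trajectories from $z$ stay within distance $C$ of $x$, by (3). Hence
$$
|u_n(x)|\le\int_0^t\Bigl(\sup_{|y-x|\le C}|v(s,y)|+\sup_{|y-x|\le C}|w(s,y)|\Bigr)ds.
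$$
The right side is independent of $n$ and bounded. It tends to $0$ as $|x|\to\infty$, by dominated convergence. By Poincaré's inequality, a subsequence of $u_n$ converges in $L^2_{\rm loc}$ to a constant, and the decay forces this constant to be $0$.

For $\varphi\in C_c^\infty(\mathbb C)$, change variables:
$$
\int b_n(t)\,\varphi=\int\bigl(b_n(t)\circ F^n_t\bigr)\,(\varphi\circ F^n_t)\,\det DF^n_t .
$$
The integrands on the right are supported in a fixed disk. The first two factors are uniformly bounded and, along the subsequence, converge in $L^2$ to $a(t)$ and $\varphi$. The determinant tends to $1$ in $L^1_{\rm loc}$. In the limit, $\int b(t)\varphi=\int a(t)\varphi$. Thus $a=b$. ∎

## 5. Existence

Let $a_0\in L^1\cap L^\infty$ and $m=\|a_0\|_\infty$. Put $a^n(t)=a_0$ for $t\le0$. Successively on intervals of length $1/n$, define
$$
v^n(t)=\mathcal C\bigl(\rho_n*a^n(t-1/n)\bigr),\qquad a^n(t)=a_0\circ Z^n_t,
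$$
where $Z^n_t$ is the inverse of the time-$t$ flow map of $v^n$. These flows are smooth, so the pair $(a^n,v^n)$ satisfies (2), with datum $a_0$, by a change of variables.

*Bounds.* Clearly $\|a^n(t)\|_\infty=m$. By (6) and (5),
$$
\frac{d}{dt}\|a^n(t)\|_1=\int|a^n|\operatorname{div}v^n\le2\|a^n(t)\|_2\,\|a^n(t-1/n)\|_2\le2m\sup_{s\le t}\|a^n(s)\|_1 .
$$
By Gronwall's inequality, all the $a^n$ are densities with
$$
M=m+e^{2mT}\|a_0\|_1. \tag{12}
$$

*Compactness.* By (3), $|Z^n_t(x)-x|\le C$. By (4) and Lemma 1, applied backward in time,
$$
|Z^n_t(x)-Z^n_t(y)|\le\Phi_T(|x-y|)\qquad(|x-y|\le1).
$$
Also $Z^n_t(x)=Z^n_s(x')$ for some $x'$ with $|x-x'|\le C|t-s|$. So the $Z^n$ are equicontinuous in $(t,x)$, and we pass to a subsequence that converges locally uniformly.

For each $\phi\in C_c(\mathbb C)$, the sequence $\phi\circ Z^n$ then converges in $C([0,T];L^2)$. If $|\phi|\le m$ and $\|a_0-\phi\|_2\le1$, then (7) gives
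$$
\|a^n(t)-\phi\circ Z^n_t\|_2\le\Phi_T(\|a_0-\phi\|_2)\qquad\text{for all }n,t.
$$
The right side can be made arbitrarily small. Hence $a^n$ converges in $C([0,T];L^2)$ to a density $a$ with the bound (12).

*The limit.* For each $t$, $\rho_n*a^n(t-1/n)\to a(t)$ in $L^2$, and so in $L^{3/2}\cap L^3$ by interpolation. Let $v=\mathcal Ca$. By (3) and (4), $v^n(t)\to v(t)$ uniformly and $\operatorname{div}v^n(t)\to\operatorname{div}v(t)$ in $L^2$, with bounds independent of $n$ and $t$. We may therefore pass to the limit in (2).

Finally, if $a_0=\frac12e^{i\theta}\omega_0$ with $\omega_0$ real, then every $a^n$ takes values in $e^{i\theta}\mathbb R$, and so does $a$. Thus $\omega=2e^{-i\theta}a$ is a real weak solution of (1). This completes the proof of the Theorem. ∎

## 6. A by-product: stability

**Corollary.** *Let $X,Y$ be the flows of the solutions with data $\omega_0,\tilde\omega_0\in L^1\cap L^\infty$. Then*
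$$
\|DX_t-DY_t\|_2\le C\,\|\omega_0-\tilde\omega_0\|_2^{\exp(-Ct)}\qquad(0\le t\le T),
$$
*where $C$ depends only on $T$ and on a bound for the $L^1\cap L^\infty$ norms of the data.*

*Proof.* Use the notation of Section 4. By uniqueness and (12), $M$ is controlled by $T$ and the data. By (4), $\|v_n-v\|_\infty\le C\ell(1/n)$, so Lemma 1 gives $X^n\to X$ uniformly. Likewise $Y^n\to Y$.

The bound $|\mu|\le k$ from Section 3, applied to the pair of densities $(0,a_n)$, gives $|DX^n|^2\le C\det DX^n$. Since $DY^n-DX^n=\bigl((DF^n-I)\circ X^n\bigr)DX^n$, a change of variables yields
$$
\|DY^n_t-DX^n_t\|_2\le C\|DF^n_t-I\|_2 .
$$
Conclude by (11) and weak lower semicontinuity of the norm. ∎

For $g$ supported in a disk $D$ and $\gamma>2$, Hölder's inequality gives $\|g\|_2\le|D|^{1/2-1/\gamma}\|g\|_1^{1/\gamma}\|g\|_\infty^{1-1/\gamma}$. So the Corollary contains [1, Theorem 2].
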